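\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\scal}{\mathfrak{r}}
\newcommand{\pt}{\mathfrak{P}}
\newcommand{\Ric}{\operatorname{Ricci}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\begin{center}
{\Large Time-sliced path integrals on manifolds:\\ the optimal rate and steepest descent to all orders}
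\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider any short-time propagator on a closed Riemannian manifold which is a Gaussian in the geodesic distance times a smooth matrix amplitude. This paper shows that the resulting time-sliced path integral converges to a heat kernel, with relative error of the order of the sum of the squared relative lengths of the slices. For $n$ equal slices this is $1/n$. The bound holds for every partition and every pair of endpoints, it is uniform as the total time tends to zero, and it is attained. Every coefficient and every remainder in the steepest descent expansion converges at the same rate, so steepest descent commutes with the fine-partition limit to all orders. For the twisted Dirac operator the index density at a finite partition has a closed form, which gives the local index theorem with an optimal error term.
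\end{abstract}

\section*{Introduction}

Time slicing replaces the imaginary-time path integral on a Riemannian manifold by an integral over geodesic polygons with $n$ sides. One would like to know how quickly this integral approaches the heat kernel, and whether steepest descent, carried out before $n$ tends to infinity, produces the true small-time expansion. Fine and Sawin \cite{FS} attach one short-time propagator to each generalized Laplacian. They prove that for short times and equal slices the error is $O(n^{-1/4})$ in a norm of Gaussian type, and they interchange the two limits for the part of the expansion on the diagonal which the local index theorem requires. They also remark that a curvature term in their propagator can be altered without affecting the limit, although their proof does not extend to that case, and they raise the prospect of obtaining the whole diagram expansion.

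This paper replaces $n^{-1/4}$ by the exact order $n^{-1}$. It does so for every choice of amplitude, the altered ones included, and it interchanges the limits at every order in the time, on and off the diagonal.

The closest other work is Ludewig's. Following the convergence theorems of Andersson and Driver \cite{AD}, B\"ar and Pf\"affle \cite{BP} and B\"ar \cite{Bar}, he proved error bounds relative to the scalar heat kernel, valid across the cut locus. For self-adjoint operators he obtains the rate $n^{-1}$, and higher rates, when the propagator is a truncation of the heat kernel expansion itself \cite[Thm.~1.2]{LuA}. His general comparison theorem \cite[Sect.~4]{LuS} gives $n^{-1/2}$ for propagators as accurate as that of \cite{FS}. It does not apply directly to less accurate ones such as that of \cite{AD}, for which uniform convergence is stated there without a rate. In \cite{LuD} he asks whether the formal steepest descent expansion of the path integral is the heat kernel expansion, and proves that it is at lowest order. Thms.~\ref{th:all} and~\ref{th:cut} below give a positive answer at all orders, when the formal coefficients are defined by time slicing.

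Several ingredients are borrowed. Comparison with the scalar heat kernel comes from \cite{BP,Bar,LuA}. Passing from nearby points to distant ones through a bounded number of intermediate points is Molchanov's method \cite{Mol}. Letting derivatives fall on the longer factor of a telescoping sum is standard in the proofs of first-order convergence for Euler schemes in $\mathbb{R}^m$ \cite{BT,GL}. Stationary phase estimates which are uniform in the number of slices go back, in flat space and real time, to Fujiwara \cite{Fuj}.

\subsection*{Technical Introduction}

Let $M$ have dimension $m$, let $d=d(x,y)$ be the distance, and put
\[
H(x,y;t)=(2\pi t)^{-m/2}e^{-d(x,y)^2/(2t)}.
\]
A short-time kernel is $K=Ha$, where the amplitude $a$ is bounded, is smooth near the diagonal, and satisfies $a(x,x;0)=1$. A \emph{partition} is a list $P=(\tau_1,\dots,\tau_n)$ of positive numbers with sum $1$. Write $*$ for composition of kernels, and set
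\[
K^{*P}(t)=K(\tau_1t)*\cdots*K(\tau_nt),\qquad |P|=\max_j\tau_j,\qquad \sigma(P)=\sum_j\tau_j^2\le |P|.
\]
The kernel $K$ determines a generalized Laplacian, whose heat kernel will be called $p$, and an order $\nu\in\{2,3\}$. The kernel of \cite{FS} has $\nu=3$. With $h$ the scalar heat kernel, Thm.~\ref{th:rate} states that on a closed manifold
\[
|K^{*P}(x,y;t)-p(x,y;t)|\le C\,\sigma(P)\,(t+d^2)^{\nu/2}\,h(x,y;t)
\]
for all $P$, all $x,y$ and all $t\le T$. In this notation the bound of \cite[Thm.~2.1]{FS} is $Ct^{3/2}|P|^{1/4}$ in their Gaussian norm. Thm.~\ref{th:all} states that off the cut locus
\[
\frac{K^{*P}-p}{H}=\sum_{k<N}t^k(a_k^P-A_k)+O\bigl(\sigma(P)t^N\bigr),\qquad a_k^P-A_k=O(\sigma(P)),
\]
where $a_k^P$ and $A_k$ are the steepest descent coefficients and the heat coefficients.

The error in a single slice is too large for these bounds to follow by taking absolute values. It does however have mean zero to leading order, so that it becomes quadratically small next to a long stretch of exact heat flow. Sect.~\ref{sc:kernels} proves this within a class of kernels which controls all orders in $t$ at once. Sect.~\ref{sc:limit} sums the errors in two passes. The first gives the rate $\sqrt{\sigma(P)}$, and the second uses the first to reach $\sigma(P)$. That section also shows the rate is optimal and extends it to noncompact manifolds of bounded geometry. Sect.~\ref{sc:small} treats steepest descent and the index theorem.

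\section{Short-time kernels}\label{sc:kernels}

Except in Sect.~\ref{ss:noncompact}, $M$ is closed and connected. Let $\VV$ be a vector bundle over $M$, with a fiber metric and a connection fixed for the purpose of defining norms. All of these are smooth. Throughout, $T>0$ is arbitrary and $0<t\le T$. Positive constants $C,c$ may depend on these data, on $K$, and on the orders and compact sets under discussion. They never depend on $t$, on the points, on the parameter $\theta$ below, or on the partition.

\subsection{The heat kernel}

Let $U\subset M\times M$ be the open set of pairs which are not in each other's cut locus. For $(x,y)\in U$ let $\gamma_{xy}\colon[0,1]\to M$ be the minimal geodesic from $x$ to $y$. If $\Omega\subset U$ is compact, so is
\[
\widehat\Omega=\{(\gamma_{xy}(s),\gamma_{xy}(s')) : (x,y)\in\Omega,\ s,s'\in[0,1]\}\subset U.
\]
Let $\Delta_0\le0$ be the Laplace--Beltrami operator, and $h$ the kernel of $e^{t\Delta_0/2}$. A generalized Laplacian is an operator $\Delta$ on sections of $\VV$ with the same principal part as $\Delta_0$. It need not be self-adjoint. Let $p$ be the kernel of $e^{t\Delta/2}$. Two known results are needed.
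\begin{itemize}
\item[(H1)] $A=p/H$ extends to a smooth section over $U\times[0,T]$ \cite[Thm.~1.1]{LuA}. Its Taylor coefficients $A_k$ at $t=0$ are the usual heat coefficients. In particular $A_0$ is a parallel transport times the inverse square root of the Jacobian of the exponential map \cite[Thm.~2.26]{BGV}, and so is invertible.
\item[(H2)] $cH\le h\le Ct^{-(m-1)/2}H$ on $M\times M$ \cite[Thm.~5.3.4]{Hsu}.
\end{itemize}
Thus $h$ and $H$ are comparable on compact subsets of $U$, and for some $C_0$
\begin{equation}\label{eq:lower}
h(x,y;t)\ge c\,e^{-C_0/t}\quad\text{on }M\times M.
\end{equation}
Also, for each $\delta>0$ and $l\ge0$,
\begin{equation}\label{eq:tail}
|\nabla_x^lp(x,y;t)|\le Ce^{-c/t}\quad\text{if }d(x,y)\ge\delta.
\end{equation}
Indeed, let $\chi$ be a cutoff equal to $1$ near $y$ and supported in a small ball. Then $(1-\chi)p(\cdot,y;t)$ solves the heat equation with zero initial data and source $\frac12[\Delta,\chi]p$. By (H1) the source is $O(e^{-c/t})$ in every $C^l$ norm, and the heat semigroup is bounded on every Sobolev space.

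\begin{lemma}\label{lm:heat}
For every $l\ge0$, $|\nabla_x^lp|\le Ct^{-l}h$ on $M\times M$. For fixed $\lambda>0$, $h(t')\le Ch(t)$ whenever $t\le t'\le t+\lambda t^2$. For $0<\theta<1$,
\begin{equation}\label{eq:moment}
\int_M h(x,z;\theta t)\,d(x,z)^2\,h(z,y;(1-\theta)t)\,dz\le C\theta\,h(x,y;t).
\end{equation}
\end{lemma}

\begin{proof}
By (H1) and Eq.~\eqref{eq:tail}, $|\nabla_x^ip|\le Ct^{-i}h+Ce^{-c/t}$ for $i=0,l$. Fix an integer $n_0\ge C_0/c$ and write $p(t)$ as a product of $n_0$ copies of $p(t/n_0)$. The derivatives fall on the first factor. Since $h$ is a semigroup which preserves constants, multiplying out gives
\[
|\nabla_x^lp(t)|\le Ct^{-l}\bigl(h(t)+e^{-cn_0/t}\bigr),
\]
and Eq.~\eqref{eq:lower} absorbs the second term. Taking $p=h$ gives $|\nabla h|\le Ch/t$ and $|\partial_th|\le Ch/t^2$. The latter implies the second claim.

Eq.~\eqref{eq:moment} is trivial for $\theta\ge1/2$. Otherwise choose a smooth $\phi$, bounded in $C^2$ uniformly in $x$, with $d(x,z)^2\le\phi(z)\le Cd(x,z)^2$. Let $I(s)=\int h(x,z;s)\phi(z)h(z,y;t-s)\,dz$. Then $I(0+)=0$, and for $s\le t/2$
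\[
I'(s)=\int h(x,z;s)\Bigl[\tfrac12(\Delta_0\phi)\,h(z,y;t-s)+\bigl(\nabla\phi,\nabla_zh(z,y;t-s)\bigr)\Bigr]dz\le \frac Ct\,h(x,y;t).
\]
Integrate from $0$ to $\theta t$.
\end{proof}

\subsection{The Laplacian of a short-time kernel}

\begin{definition}\label{def:kernel}
A \emph{short-time kernel} is $K=Ha$, where $a(x,y;t)\in\operatorname{Hom}(\VV_y,\VV_x)$ is bounded and measurable on $M\times M\times[0,T]$, is smooth on $\{d\le r\}\times[0,T]$ for some $r>0$ less than the injectivity radius, and satisfies $a(x,x;0)=1$. Call $K$ \emph{smooth} if $a$ is smooth everywhere.
\end{definition}

By (H2), $|K|\le Ch$. In normal coordinates the volume density is $1-\frac16\Ric(v,v)+O(|v|^3)$, with the convention that spheres have positive scalar curvature $\scal$. Taylor's theorem and the vanishing of odd Gaussian moments therefore give
\begin{equation}\label{eq:consistent}
K(t)*u=u+\tfrac t2\Delta_Ku+O\bigl(t^2\|u\|_{C^4}\bigr),
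\end{equation}
where $\Delta_K$ is the generalized Laplacian
\begin{equation}\label{eq:deltaK}
\Delta_Ku(x)=\Delta_{0,y}\bigl[a(x,y;0)u(y)\bigr]_{y=x}+\bigl(2\partial_ta(x,x;0)-\tfrac13\scal(x)\bigr)u(x).
\end{equation}
From now on $p$ is the heat kernel of $\Delta_K$. Put $E=K-p$ and $\eps=a-A$, so that $E=H\eps$ on $U$. Near the diagonal write $\eps=\eps_0+t\eps_1+O(t^2)$.

\begin{lemma}\label{lm:error}
$|E(t)*u|\le Ct^2\|u\|_{C^4}$. There is an $\End\VV_x$-valued quadratic form $q_x$ on $T_xM$ such that, in any local trivialization,
\begin{equation}\label{eq:q}
\eps_0(x,\exp_xv)=q_x(v)+O(|v|^3),\qquad \eps_1(x,x)=-\tr q_x,
\end{equation}
the trace being taken over $T_xM$.
\end{lemma}

\begin{proof}
By (H1) and Eq.~\eqref{eq:tail}, the expansion \eqref{eq:consistent} applies to $p$, with $A$ in place of $a$. The operator appearing in it must be the generator $\Delta_K$. Subtracting gives the first claim, together with
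\[
\Delta_{0,y}[\eps_0(x,y)u(y)]_{y=x}+2\eps_1(x,x)u(x)=0\quad\text{for all }u.
\]
Now $\eps_0(x,x)=0$. The coefficient of $\nabla u$ shows that $\eps_0$ vanishes to second order, and the coefficient of $u$ gives the trace condition.
\end{proof}

Condition \eqref{eq:q} is symmetric in the two points. Hence the transpose of $K$ is a short-time kernel on $\VV^*$ whose associated heat kernel is the transpose of $p$, and each estimate below has a mirror image.

\begin{definition}
The \emph{order} $\nu$ of $K$ is $3$ if $q\equiv0$, and $2$ otherwise.
\end{definition}

Eq.~\eqref{eq:q} near the diagonal, and $|E|\le Ch$ away from it, give
\begin{equation}\label{eq:Ebound}
|E|\le C(t+d^2)^{\nu/2}h\quad\text{on }M\times M.
\end{equation}

For the main example, let $\nabla$ be any connection on $\VV$, with parallel transport $\pt^y_x$ and connection Laplacian $\Delta^\nabla$. Let $V$ be a section of $\End\VV$, and let $D$ be less than the injectivity radius. With $v=\exp_y^{-1}x$, take
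\begin{equation}\label{eq:example}
K=1_{d<D}\,H\,e^{\alpha\Ric(v,v)+\beta t\scal(y)-tV(x)/2}\,\pt^y_x .
\end{equation}
Then $\Delta_K=\Delta^\nabla-V+(2\alpha+2\beta-\frac13)\scal$ and $q=(\alpha-\frac1{12})\Ric$. The kernel of \cite{FS}, where curvature has the opposite sign, is $\alpha=\beta=1/12$. It has order three. The other points of the line $\alpha+\beta=1/6$ are the altered kernels of \cite[Rem.~3.1]{FS}. Like the uncorrected kernel $\alpha=\beta=0$, they have order two unless $M$ is Ricci-flat.

\subsection{Products of kernels}

For $0<\theta<1$ write $(F*_\theta G)(t)=F(\theta t)*G((1-\theta)t)$ and $\eta=\theta(1-\theta)t$. A factor of zero duration is understood to be omitted. The following form of Laplace's method is uniform up to $\theta=0$ and $\theta=1$.

\begin{lemma}\label{lm:laplace}
Let $\Omega\subset U$ be compact and fix $\delta>0$ small enough, depending on $\Omega$. For $(x,y)\in\Omega$ let $\cB$ be the ball of radius $\delta$ about $z_\theta=\gamma_{xy}(\theta)$. Then for every $N$ and every smooth vector-valued function $u$ on $\cB$,
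\begin{align}
\int_{M\setminus\cB}h(x,z;\theta t)\,h(z,y;(1-\theta)t)\,dz&\le C\eta^NH(x,y;t),\label{eq:outside}\\
\int_{\cB}\frac{H(x,z;\theta t)H(z,y;(1-\theta)t)}{H(x,y;t)}\,u(z)\,dz&=\sum_{l<N}\eta^lL_lu+O\bigl(\eta^N\|u\|_{C^{2N}(\cB)}\bigr).\label{eq:inside}
\end{align}
Here $L_lu$ is a combination of the derivatives of $u$ at $z_\theta$ of order at most $2l$, with scalar coefficients smooth in $(x,y,\theta)\in U\times[0,1]$. At $\theta=0$, $L_0u=u(x)$ and $L_1u=\frac12\Delta_0u(x)-\frac16\scal(x)u(x)$.
\end{lemma}

\begin{proof}
The quotient in Eq.~\eqref{eq:inside} equals $(2\pi\eta)^{-m/2}e^{-\Phi/\eta}$, where
\begin{align}
2\Phi&=(1-\theta)d(x,z)^2+\theta d(z,y)^2-\theta(1-\theta)d(x,y)^2\label{eq:phase}\\
&=\bigl[(1-\theta)d(x,z)-\theta d(z,y)\bigr]^2+\theta(1-\theta)\bigl[(d(x,z)+d(z,y))^2-d(x,y)^2\bigr].\nonumber
\end{align}
For every $\theta\in[0,1]$, the second line shows that $\Phi\ge0$, with equality only at $z=z_\theta$. Near that point $\Phi$ is smooth in all its variables. Its Hessian in $z$ is the metric when $\theta$ is $0$ or $1$. For other $\theta$ the Hessian is a positive multiple of the index form of $\gamma_{xy}$ on Jacobi fields broken at $z_\theta$, and this is positive definite because $(x,y)\in U$.

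By compactness of $\Omega\times[0,1]$, $\Phi\ge c$ outside $\cB$. By (H2), replacing $H$ by $h$ in the two factors costs at most $C\eta^{-(m-1)}$. This proves Eq.~\eqref{eq:outside}. Inside $\cB$ the Morse lemma with parameters gives coordinates $w$, locally smooth in $(x,y,\theta)$, in which $\Phi=|w|^2/2$. Expand $u$ times the volume density in $w$ through degree $2N-1$ and integrate to get Eq.~\eqref{eq:inside}. The $L_l$ do not depend on the coordinates, since asymptotic coefficients are unique. At $\theta=0$ one may use normal coordinates at $x$, which gives the stated values.
\end{proof}

\begin{definition}\label{def:S}
Let $F$ range over a collection of time-dependent kernels, each with an assigned weight $w>0$. Write $F\in\cS(w)$ if the following hold, with constants common to the whole collection. First, $|F(t)|\le Cwh(t)$ on $M\times M$. Second, there are smooth sections $f_0,f_1,\dots$ over $U$ such that, for all compact $\Omega\subset U$ and all $k,l,N$,
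\[
\|f_k\|_{C^l(\Omega)}\le Cw,\qquad \Bigl|F(t)/H(t)-\sum_{k<N}t^kf_k\Bigr|\le Cwt^N\quad\text{on }\Omega .
\]
Call $F$ \emph{centered} if $f_0$ vanishes to second order on the diagonal.
\end{definition}

Weights add when members of a collection are summed. The heat kernel $p$ lies in $\cS(1)$. If $K$ is smooth then $K$ and $E$ also lie in $\cS(1)$, and $E$ is centered.

\begin{lemma}\label{lm:product}
If $F\in\cS(w)$ and $G\in\cS(w')$, then $F*_\theta G\in\cS(ww')$ uniformly in $\theta$. Its $k$th coefficient is
\begin{equation}\label{eq:coeff}
\sum_{i+i'+l=k}\theta^{i+l}(1-\theta)^{i'+l}L_l\bigl[f_i(x,\cdot)g_{i'}(\cdot,y)\bigr].
\end{equation}
If $F$ is centered, then $F*_\theta G\in\cS(\theta ww')$.
\end{lemma}

\begin{proof}
Take $w=w'=1$. The global bound follows from the semigroup property of $h$. If $F$ is centered then $|F|\le C(t+d^2)h$, and Eq.~\eqref{eq:moment} supplies the extra factor $\theta$ in that bound.

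For the expansion on $\Omega$, let $N\ge1$. By Eq.~\eqref{eq:outside} the integral may be restricted to $\cB$, with error $O(\eta^N)H$. On $\cB$ the pairs $(x,z)$ and $(z,y)$ stay in a compact subset of $U$. Replace $G$, and then $F$, by the first $N$ terms of its expansion. The first replacement costs at most $Ct^N|F|*_\theta h$, and the second at most $C(\theta t)^Nh$. Now apply Eq.~\eqref{eq:inside} and collect powers of $t$. This gives Eq.~\eqref{eq:coeff}, with remainder $O(t^N)$.

When $F$ is centered, $|F|*_\theta h\le C\theta h$, so all the errors just listed are $O(\theta t^N)H$. Every term of the form appearing in Eq.~\eqref{eq:coeff} has an explicit factor $\theta$ unless $i=l=0$. In that case it contains $f_0(x,z_\theta)$, which vanishes at $\theta=0$ and so is $O(\theta)$ with all its derivatives in $(x,y)$.
\end{proof}

The next lemma is the cancellation on which the rate depends.

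\begin{lemma}\label{lm:cancel}
If $K$ is smooth, then $E*_\theta p$ and $p*_{1-\theta}E$ lie in $\cS(\theta^2)$ and are centered.
\end{lemma}

\begin{proof}
By transposition it suffices to treat $E*_\theta p$. Its leading coefficient contains the factor $\eps_0(x,z_\theta)$, so it is centered. For $N\ge2$, Lemma~\ref{lm:laplace} gives, on $\Omega$,
\[
\frac{E*_\theta p}{H}=\sum_{l<N}\eta^lL_l\bigl[\eps(x,\cdot\,;\theta t)A(\cdot,y;(1-\theta)t)\bigr]+O(\theta^2t^N).
\]
The sum is smooth in $(x,y,\theta,t)\in U\times[0,1]\times[0,T]$. Expand it at $\theta=0$. Since $\eps_0(x,z_\theta)=O(\theta^2)$, the term $l=0$ is $\theta t\,\eps_1(x,x)A(x,y;t)+O(\theta^2)$. The term $l=1$ is $\theta t\,(\tr q_x)A(x,y;t)+O(\theta^2)$, and the others are $O(\theta^2)$. By Eq.~\eqref{eq:q} the linear terms cancel. The sum is therefore $\theta^2$ times a smooth section, and Taylor's theorem in $t$ gives the second condition of Def.~\ref{def:S}.

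For the global bound, fix a large integer $n_0\ge3$. If $\theta\ge1/n_0$, the bound $|E*_\theta p|\le Ch$ suffices. Otherwise put $t_1=\theta t$ and $t_2=t/n_0$, so $t_1<t_2$. Where $d\le r$, the local estimate just proved gives $|E(t_1)*p(t_2)|\le C\theta^2h(t_1+t_2)$. Where $d>r$, split $u=p(\cdot,y;t_2)$ using a cutoff supported in the ball of radius $r/2$ about $x$. Lemma~\ref{lm:error} and Eq.~\eqref{eq:tail} give
\[
|E(t_1)*u(x)|\le Ct_1^2e^{-c/t_2}+Ce^{-c/t_1}\|u\|_{L^1}\le C\theta^2e^{-c'/t_2},
\]
with $c'>0$ independent of $n_0$. Composing with $p(t-t_1-t_2)$ yields
\[
|E*_\theta p|\le C\theta^2\bigl(h(t)+e^{-c'n_0/t}\bigr).
\]
Take $n_0\ge C_0/c'$ and use Eq.~\eqref{eq:lower}.
\end{proof}

\section{The fine-partition limit}\label{sc:limit}

For a partition $P$ write $s_j=\tau_1+\dots+\tau_j$ and $t_j=\tau_jt$.

\subsection{Bounds uniform in the partition}

\begin{lemma}\label{lm:stable}
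For every short-time kernel, $|K^{*P}(t)|\le Ch(t)$.
\end{lemma}

\begin{proof}
Choose $C_1\ge1$ with $|p|\le C_1h$. Substitute $K=p+E$ in each factor, multiply out, and merge adjacent heat kernels. A term with $k$ factors $E$ then has at most $k+1$ factors $p$. Hence
\[
|K^{*P}(t)|\le C_1\,Z(t_1)*\cdots*Z(t_n),\qquad Z=h+C_1|E|.
\]
By Eq.~\eqref{eq:Ebound}, $Z\le e^{C_2(t+d^2)}h$ for some $C_2$. A slight increase in the time absorbs this factor. With $\lambda=4C_2$,
\begin{equation}\label{eq:dilate}
Z(t)\le e^{Ct}h(t+\lambda t^2)+Ce^{-c/t}.
\end{equation}
Indeed, if $d\le r$ and $\lambda t\le1$, then (H1) gives $h(t+\lambda t^2)/h(t)\ge e^{-Ct+\lambda d^2/4}$. In the remaining cases $Z\le Ce^{-c/t}$.

Put $\kappa=c/(2C_0)$. At most $1/\kappa$ slices have $\tau_j>\kappa$, and for these use $Z\le Ch$. For the others use Eq.~\eqref{eq:dilate}, noting that
\[
\sum_{\tau_j\le\kappa}e^{-c/t_j}\le e^{-c/(2\kappa t)}\sum_je^{-c/(2t_j)}\le Ce^{-C_0/t}.
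\]
Since $h$ preserves constants, multiplying out gives $|K^{*P}(t)|\le Ch(t')+Ce^{-C_0/t}$ with $t\le t'\le t+\lambda t^2$. Lemma~\ref{lm:heat} and Eq.~\eqref{eq:lower} finish the proof.
\end{proof}

\begin{proposition}\label{pr:uniform}
If $K$ is smooth, then $K^{*P}\in\cS(1)$ uniformly in $P$.
\end{proposition}

\begin{proof}
Lemma~\ref{lm:stable} is the global bound. For each fixed partition, Lemma~\ref{lm:product} provides an expansion. Let $a_k$ be the coefficients of $K$. Let $a_k^j$ be those of the product of the first $j$ slices, in powers of its own duration $s_jt$. The $a^j_k$ are given by Eq.~\eqref{eq:coeff}, with $f_i=a_i^{j-1}$, $g_{i'}=a_{i'}$ and $\theta=\theta_j=s_{j-1}/s_j$.

\emph{The coefficients.} Argue by induction on $k$, for all $l$, $\Omega$ and $P$ at once. Write $L_0u=J\,u(z_\theta)$. The term $i=k$ of Eq.~\eqref{eq:coeff} is $\theta^kJ\,a_k^{j-1}(x,z_\theta)a_0(z_\theta,y)$. Every other term has a factor $1-\theta$ and involves only $a_i^{j-1}$ with $i<k$. The identity $p*_\theta p=p$ gives $A_0(x,y)=J\,A_0(x,z_\theta)A_0(z_\theta,y)$, which serves to eliminate $J$. Put
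\[
y_j=\gamma_{xy}(s_j),\qquad b_j(x,y)=s_j^k\,a_k^j(x,y_j)A_0(x,y_j)^{-1}.
\]
The recursion at the pair $(x,y_j)$ becomes $b_j=b_{j-1}\mu_j+s_j^k(1-\theta_j)\rho_j$, where
\[
\mu_j=A_0(x,y_{j-1})\,a_0(y_{j-1},y_j)\,A_0(y_{j-1},y_j)^{-1}A_0(x,y_{j-1})^{-1}.
\]
Here $\rho_j=0$ if $k=0$. Otherwise $\rho_j$ is bounded in $C^l(\Omega)$ by the inductive hypothesis on $\widehat\Omega$, and $s_j^k(1-\theta_j)\le\tau_j$. The factor $\mu_j$ is smooth in $(x,y,s_{j-1},s_j)$ and equals $1$ when $s_{j-1}=s_j$, so $\|\mu_j-1\|_{C^l(\Omega)}\le C\tau_j$. Therefore
\[
\|b_j\|_{C^l(\Omega)}\le(1+C\tau_j)\|b_{j-1}\|_{C^l(\Omega)}+C\tau_j .
\]
As $b_1$ is bounded and $\sum\tau_j=1$, it follows that $b_n=a_k^nA_0^{-1}$ is bounded.

\emph{The remainder.} Fix $\Omega$ and $N\ge1$. Let $\Omega_1\subset U$ be a compact neighborhood of $\widehat\Omega$, and let $\psi\in C_c^\infty(U)$ equal $1$ near $\widehat\Omega_1$. Define
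\[
W_j=\psi\,H(s_jt)\sum_{k<N}(s_jt)^ka_k^j,\qquad R_j=W_{j-1}*K(t_j)-W_j,
\]
with $R_1=K(t_1)-W_1$. Then
\begin{equation}\label{eq:residual}
K^{*P}(t)-W_n=\sum_jR_j*K(t_{j+1})*\cdots*K(t_n).
\end{equation}
The residuals satisfy
\begin{equation}\label{eq:Rbound}
|R_j|\le C(1-\theta_j)\,h(s_jt)\times
\begin{cases}(s_jt)^N&\text{on }\Omega_1,\\ 1&\text{on }M\times M.\end{cases}
\end{equation}
This is clear for $j=1$, where $\theta_1=0$. For $j>1$ abbreviate $\theta=\theta_j$ and $t'=s_jt$. On a compact neighborhood $\Omega_2\subset U$ of the support of $\psi$, apply Lemma~\ref{lm:laplace} and expand $a$ to $N$ terms. Both remainders are $O((1-\theta)t'^N)$. So is each resulting term with $i+i'+l\ge N$, because $i<N$ forces $i'+l\ge1$. What is left of $R_j/H(t')$ is
\[
\sum_{i+i'+l<N}t'^{\,i+i'+l}\,\theta^{i+l}(1-\theta)^{i'+l}L_l\Bigl[\bigl(\psi(x,\cdot)-\psi(x,y)\bigr)a_i^{j-1}(x,\cdot)a_{i'}(\cdot,y)\Bigr].
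\]
This vanishes on $\Omega_1$. It is $O(1-\theta)$ on $\Omega_2$, since for $l=0$ it contains $\psi(x,z_\theta)-\psi(x,y)$. Outside $\Omega_2$, $W_j=0$, and $d(z,y)\ge c$ whenever $W_{j-1}(x,z)\ne0$. There the mirror image of Eq.~\eqref{eq:moment} gives $|R_j|\le C(1-\theta)h$. This proves Eq.~\eqref{eq:Rbound}.

Now let $(x,y)\in\Omega$. For $z$ in a small ball about $\gamma_{xy}(s_j)$, the pair $(x,z)$ lies in $\Omega_1$. Use the first case of Eq.~\eqref{eq:Rbound} on that ball, and the second case with Eq.~\eqref{eq:outside} off it. With Lemma~\ref{lm:stable}, this bounds the $j$th term of Eq.~\eqref{eq:residual} by $C(1-\theta_j)(s_jt)^NH\le C\tau_jt^NH$. The sum is at most $Ct^NH$.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{pr:main}
If $K$ is smooth, then $K^{*P}-p\in\cS(\sigma(P))$ uniformly in $P$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(P)$. Let $P_j$ be $(\tau_{j+1},\dots,\tau_n)$ rescaled to have sum $1$. Telescoping gives
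\begin{equation}\label{eq:telescope}
K^{*P}(t)-p(t)=\sum_jp(s_{j-1}t)*E(t_j)*K^{*P_j}((1-s_j)t).
\end{equation}
The $j$th term is $G_j*_{s_j}K^{*P_j}$, where $G_j=p*_{s_{j-1}/s_j}E$. By Lemma~\ref{lm:cancel}, $G_j$ is centered and lies in $\cS(\tau_j^2/s_j^2)$. So by Lemma~\ref{lm:product},
\begin{equation}\label{eq:first}
F\in\cS(w)\quad\text{implies}\quad G_j*_{s_j}F\in\cS(w\tau_j^2/s_j).
\end{equation}
Separating the indices with $s_j\le\sqrt\sigma$ from the rest,
\begin{equation}\label{eq:hardy}
\sum_j\frac{\tau_j^2}{s_j}\le\sum_{s_j\le\sqrt\sigma}\tau_j+\frac{\sigma}{\sqrt\sigma}\le2\sqrt\sigma .
\end{equation}
With Prop.~\ref{pr:uniform}, this proves $K^{*P}-p\in\cS(\sqrt{\sigma(P)})$ uniformly over all partitions.

Now estimate Eq.~\eqref{eq:telescope} a second time. By Eq.~\eqref{eq:first}, the terms with $s_j>1/2$ sum to an element of $\cS(\sigma)$. If $s_j\le1/2$ then $\sigma(P_j)\le4\sigma$, so the first pass gives $K^{*P_j}=p+F_j$ with $F_j\in\cS(\sqrt\sigma)$. By Eqs.~\eqref{eq:first} and~\eqref{eq:hardy}, the contributions of the $F_j$ sum to an element of $\cS(\sigma)$. There remain the terms
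\[
p(s_{j-1}t)*\bigl[E(t_j)*p((1-s_j)t)\bigr],\qquad s_j\le1/2 .
\]
In the bracket, $E$ occupies a fraction at most $2\tau_j$ of the time. By Lemmas~\ref{lm:cancel} and~\ref{lm:product} such a term lies in $\cS(\tau_j^2)$. Sum over $j$.
\end{proof}

A general short-time kernel may have a sharp cutoff. Let $\widetilde K$ be $K$ times a smooth function of $d$ which equals $1$ for $d\le r/2$ and is supported in $d<r$. Then $\widetilde K$ is smooth, with the same Laplacian and order as $K$.

\begin{lemma}\label{lm:cutoff}
$|K^{*P}-\widetilde K^{*P}|\le C\sigma(P)(t+d^2)^{\nu/2}h$ everywhere. Where $|P|d^2\le r^2/9$, the left side is at most $C\sigma(P)t^Nh$ for every $N$.
\end{lemma}

\begin{proof}
The difference $|K-\widetilde K|$ is bounded both by $Ch$ and by $Ce^{-r^2/(9t)}$. Telescoping and Lemma~\ref{lm:stable} give
\[
|K^{*P}-\widetilde K^{*P}|\le C\sum_j\min\bigl(h(t),\,e^{-r^2/(9t_j)}\bigr).
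\]
If $\tau_jd^2\le r^2/9$, then (H2) gives $h(t)\ge ce^{-r^2/(18t_j)}$. The $j$th term is then at most $Ce^{-r^2/(18t_j)}h(t)\le C\tau_j^2t^Nh(t)$. Otherwise both $\tau_j$ and $d$ are bounded below, and the term is at most $C\tau_j^2d^\nu h(t)$.
\end{proof}

\begin{theorem}\label{th:rate}
Let $K$ be a short-time kernel of order $\nu$ on a closed manifold, and let $p$ be the heat kernel of $\Delta_K$. For every $T>0$ there is a $C$ such that
\begin{equation}\label{eq:rate}
|K^{*P}(x,y;t)-p(x,y;t)|\le C\,\sigma(P)\,\bigl(t+d(x,y)^2\bigr)^{\nu/2}\,h(x,y;t)
\end{equation}
for all partitions $P$, all $x,y\in M$ and all $0<t\le T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:cutoff}, assume $K$ is smooth. For $d\ge r$ the claim is the global bound in Prop.~\ref{pr:main}. For $d\le r$ that proposition gives
\[
(K^{*P}-p)/H=f_0+tf_1+O(\sigma(P)t^2),\qquad \|f_0\|_{C^3}+\|f_1\|_{C^3}\le C\sigma(P).
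\]
It remains to see that $f_0$ and $f_1$ vanish to orders $\nu$ and $\nu-2$ on the diagonal. For this, fix $P$. By Eq.~\eqref{eq:Ebound}, $\sup|E(t)|\le Ct^{(\nu-m)/2}$. So Eq.~\eqref{eq:telescope} and Lemma~\ref{lm:stable} show that $K^{*P}-p=O(t^{(\nu-m)/2})$, with a constant depending on $P$. At $y=\exp_x(\sqrt t\,v)$, with $v$ fixed but arbitrary, this says $f_0+tf_1=O(t^{\nu/2})$. Comparing powers of $\sqrt t$ gives the required vanishing. Hence $|f_0|\le C\sigma(P)d^\nu$ and $|f_1|\le C\sigma(P)d^{\nu-2}$.
\end{proof}

In particular, all the kernels \eqref{eq:example} with $\alpha+\beta=1/6$ converge to the heat kernel of $\Delta^\nabla-V$. This proves the assertion of \cite[Rem.~3.1]{FS} on closed manifolds, with a rate.

\begin{remark}
Suppose $a$ is given for all times, $t\ge1$, and every $t_j\le1$. Group the slices into blocks of duration between $1$ and $3$, and telescope over the blocks. Thm.~\ref{th:rate} with $T=3$ then gives $|K^{*P}-p|\le Ce^{Ct}\bigl(\sum_jt_j^2\bigr)h$.
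\end{remark}

\subsection{The rate is optimal}

Give $v$ weight one and $t$ weight two. Let $\eps^{(\nu)}(v,t)$ be the part of weight $\nu$ in the Taylor series of $\eps(x,\exp_xv;t)$. Let $\xi$ be a standard Gaussian vector in $T_xM$.

\begin{proposition}\label{pr:sharp}
For every $P$ and $v\in T_xM$, in any local trivialization,
\[
\lim_{t\to0}t^{-\nu/2}\,\frac{K^{*P}-p}{H}\bigl(x,\exp_x(\sqrt t\,v);t\bigr)=\sum_j\mathbb{E}\,\eps^{(\nu)}\Bigl(\tau_jv+\sqrt{\tau_j(1-\tau_j)}\,\xi,\ \tau_j\Bigr).
\]
If $\nu=2$, the right side equals $\sigma(P)\,(q_x(v)-\tr q_x)$.
\end{proposition}

\begin{proof}
In Eq.~\eqref{eq:telescope}, polygons with a vertex outside a small ball about $x$ contribute $O(t^N)$ for every $N$. For the rest, use normal coordinates and scale the vertices by $\sqrt t$. The Gaussian factors, divided by $H$, tend to the density of the Euclidean Brownian bridge from $0$ to $v$ at the times $s_j$. The amplitudes of $p$ and $K$ tend to $1$, and $t^{-\nu/2}\eps$ tends to $\eps^{(\nu)}$ evaluated on the $j$th increment. The integrand is dominated by a Gaussian times a polynomial. The $j$th increment of the bridge has mean $\tau_jv$ and covariance $\tau_j(1-\tau_j)$, which gives the formula. For $\nu=2$, $\eps^{(2)}(v,t)=q_x(v)-t\tr q_x$, and the $j$th expectation is $\tau_j^2(q_x(v)-\tr q_x)$.
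\end{proof}

So Eq.~\eqref{eq:rate} is attained, up to a constant, by every kernel of order two and at every partition. It is also attained by the kernel of \cite{FS}. On a flat torus with a scalar potential, that kernel has $\eps^{(3)}(v,t)=\frac t4\,dV(v)$, and the limit above is $\frac14\sigma(P)\,dV(v)$.

\begin{remark}
The kernel $e^{-t^{3/2}}p(t)$ fails to be a semigroup only by a relative error $O(t^{3/2})$, as the approximate semigroups of \cite{FS} do. Its products with $n$ equal slices converge at exactly the rate $n^{-1/2}$. A bound of that kind on the semigroup defect therefore cannot by itself yield Thm.~\ref{th:rate}.
\end{remark}

\subsection{Noncompact manifolds}\label{ss:noncompact}

In this subsection $M$ is complete and connected, with positive injectivity radius. The curvatures of $M$ and of a metric connection on $\VV$ are bounded with all their covariant derivatives. In Def.~\ref{def:kernel}, require all derivatives of $a$ to be bounded on $\{d\le r\}\times[0,T]$. The operator $\Delta_K$, the coefficients $A_0,A_1$ and the order $\nu$ are defined locally, so they still make sense.

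\begin{theorem}\label{th:noncompact}
Under these assumptions, for all $P$, all $x,y$ and all $0<t\le T$,
\[
|K^{*P}(x,y;t)-p(x,y;t)|\le C\,\sigma(P)\,t^{(\nu-m)/2}e^{-c\,d(x,y)^2/t}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma(t)$ denote a Gaussian $Ct^{-m/2}e^{-cd^2/t}$, whose constants may change finitely often. By \cite{LY}, on bounded time intervals $h$ lies between two such Gaussians. Hence each $\Gamma(t)$ is at most $Ch(\lambda t)$ for large $\lambda$.

Let $K'$ be $H(A_0+tA_1)$, cut off smoothly near the diagonal. The transport equations give $|(\partial_t-\frac12\Delta_K)K'|\le t\,\Gamma$. The Volterra series of \cite[Sect.~2.4]{BGV}, dominated term by term using $h(\lambda t)$, then converges to $p$ and gives $|p-K'|\le t^2\Gamma$. Interior parabolic estimates at scale $\sqrt t$ give $|\nabla_x^lp|+|\nabla_y^lp|\le t^{-l/2}\Gamma$. Taylor expansion of $K-K'$ shows, as before, that $|E|\le t^{\nu/2}\Gamma$ and $|E(t)*u|\le Ct^2\|u\|_{C^4}$. The substitute for Lemma~\ref{lm:cancel} is
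\begin{equation}\label{eq:crude}
|E(t')*p(t'')|+|p(t'')*E(t')|\le t'^2(t'+t'')^{\nu/2-2}\,\Gamma(t'+t'').
\end{equation}
This is immediate if $t'\ge t''$. Otherwise put $u=p(\cdot,y;t'')$. Let $u_0$ be its Taylor polynomial at $x$ of degree $3-\nu$, in normal coordinates and radial gauge, times a fixed cutoff. Then
\begin{align*}
\|u_0\|_{C^4}&\le t''^{(\nu-3)/2}\,\Gamma(x,y;t''),\\
|u-u_0|(z)&\le\bigl(d(x,z)^2/t''\bigr)^{2-\nu/2}e^{c'd(x,z)^2/t''}\,\Gamma(x,y;t''),
\end{align*}
where $c'$ can be made as small as desired by weakening $\Gamma$. Apply the $C^4$ estimate for $E$ to $u_0$, and the pointwise estimate to $u-u_0$. Both contributions are at most $t'^2t''^{\nu/2-2}\Gamma$. Transposition gives the other half of Eq.~\eqref{eq:crude}.

Now fix $\lambda$ so that all these Gaussians are at most $Ch(\lambda t)$, and measure kernels against this semigroup. The expansion which opens the proof of Lemma~\ref{lm:stable} gives $|K^{*P}|\le C\prod_j(1+Ct_j)\,h(\lambda t)\le Ch(\lambda t)$. By Eq.~\eqref{eq:crude}, $p(s_{j-1}t)*E(t_j)$ has size at most $Ct^{\nu/2}\tau_j^2/s_j$. For $s_j\le1/2$, $E(t_j)*p((1-s_j)t)$ has size at most $Ct^{\nu/2}\tau_j^2$. These are the estimates used in the two passes of Prop.~\ref{pr:main}. The same passes give first $Ct^{\nu/2}\sqrt{\sigma(P)}\,h(\lambda t)$ and then $Ct^{\nu/2}\sigma(P)\,h(\lambda t)$.
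\end{proof}

\section{The small $t$ asymptotics}\label{sc:small}

\subsection{Steepest descent to all orders}

Let $M$ again be closed. For fixed $P$, $K^{*P}(x,y;t)$ is an integral over $M^{n-1}$ with large parameter $1/t$, whose phase is the energy of the polygon. If $(x,y)\in U$ this phase has a unique nondegenerate minimum. Laplace's method then gives $K^{*P}\sim H\sum_kt^ka_k^P$, where $a_k^P$ is a finite sum of Feynman diagrams. By uniqueness of asymptotic expansions, these are the coefficients in Prop.~\ref{pr:uniform}.

If $K$ is not smooth, let $a_k^P$ denote the coefficients of $\widetilde K^{*P}$. In that case the remainder estimates in this subsection are asserted where $|P|d^2\le r^2/9$. This includes the diagonal for every $P$, and all of $M\times M$ once $P$ is fine enough.

\begin{theorem}\label{th:all}
Let $K$ be a short-time kernel and $\Omega\subset U$ a compact set. For all $k,l,N$ there is a $C$ such that, for all $P$ and $0<t\le T$,
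\[
\|a_k^P-A_k\|_{C^l(\Omega)}\le C\sigma(P),
\]
and on $\Omega$
\[
\Bigl|\Bigl(\frac{K^{*P}}H-\sum_{k<N}t^ka_k^P\Bigr)-\Bigl(\frac pH-\sum_{k<N}t^kA_k\Bigr)\Bigr|\le C\sigma(P)\,t^N .
\]
\end{theorem}

\begin{proof}
For smooth $K$ this is the second condition of Def.~\ref{def:S} in Prop.~\ref{pr:main}. Lemma~\ref{lm:cutoff} gives the general case.
\end{proof}

At the cut locus the form of the expansion depends on the set of minimal geodesics. It can nevertheless be reduced to a single $m$-dimensional integral. Let $\Omega_*$ be the set of pairs $(\gamma(s),\gamma(s'))$, where $\gamma\colon[0,1]\to M$ is any minimal geodesic and $|s-s'|\le2/3$. This is a compact subset of $U$. Fix $\psi\in C_c^\infty(U)$ equal to $1$ near it.

If $|P|\le1/3$, some $s_j=\theta$ lies in $[1/3,2/3]$. Splitting $P$ there and rescaling gives two partitions $P'$ and $P''$. Define
\[
B_k^P(x,z,y)=\psi(x,z)\psi(z,y)\sum_{i+i'=k}\theta^i(1-\theta)^{i'}a_i^{P'}(x,z)\,a_{i'}^{P''}(z,y),
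\]
and define $B_k^\theta$ in the same way from the $A_i$. For a section $B(x,z,y)$, put
\[
I_\theta[B](x,y;t)=\int_MH(x,z;\theta t)\,H(z,y;(1-\theta)t)\,B(x,z,y)\,dz .
\]

\begin{theorem}\label{th:cut}
If $|P|\le1/3$, then $\|B_k^P-B_k^\theta\|_{C^l(M^3)}\le C\sigma(P)$. Uniformly over all $x,y\in M$,
\begin{align*}
p&=\sum_{k<N}t^kI_\theta[B_k^\theta]+O(t^N)\,h,\\
K^{*P}-p&=\sum_{k<N}t^kI_\theta[B_k^P-B_k^\theta]+O\bigl(\sigma(P)t^N\bigr)\,h .
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:cutoff}, assume $K$ is smooth. Both $\sigma(P')$ and $\sigma(P'')$ are at most $9\sigma(P)$, so Thm.~\ref{th:all} gives the first claim. Next, $p=p*_\theta p$ and
\[
K^{*P}-p=(K^{*P'}-p)*_\theta K^{*P''}+p*_\theta(K^{*P''}-p).
\]
The phase \eqref{eq:phase} is continuous on $M^3\times[1/3,2/3]$. It vanishes only when $z=\gamma(\theta)$ for a minimal geodesic $\gamma$ from $x$ to $y$. By compactness it is bounded below wherever $\psi(x,z)\psi(z,y)\ne1$. So by (H2) and the global bounds of Props.~\ref{pr:uniform} and~\ref{pr:main}, inserting this factor changes the two products by $O(t^N)h$ and $O(\sigma(P)t^N)h$ respectively. On the support of the factor, substitute the expansions from the same propositions, and use $I_\theta[1]\le Ch$ to bound the remainders.
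\end{proof}

For instance, suppose the minimal geodesics from $x$ to $y$ form a nondegenerate critical manifold of the energy, of dimension $\mu$. Laplace's method expands $I_\theta[B]$ as $t^{-\mu/2}H$ times a power series, and each coefficient is bounded by a $C^l$ norm of $B$. All the coefficients for $K^{*P}$ therefore converge to those for $p$ at the rate $\sigma(P)$. Convergence of the leading one is due to Ludewig \cite{LuD}.

\subsection{Twisted $N=1/2$ SUSYQM}

Let $M$ be oriented and of even dimension. Let $\VV$ be a graded Hermitian Clifford module with a compatible Clifford connection and Dirac operator $\sD$; see \cite[Ch.~3]{BGV}. Write $\sR$ for the antisymmetric matrix of Riemann curvature two-forms, and $\sF$ for the twisting curvature. The Lichnerowicz formula is $-\sD^2=\Delta^\nabla-V$, with $V=\scal/4+c(\sF)$. Take $K$ as in Eq.~\eqref{eq:example}, with this $V$ and any $\alpha+\beta=1/6$. Then $p$ is the kernel of $e^{-t\sD^2/2}$.

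The symbol map identifies $\End\VV_x$ with $\Lambda T_x^*M$ tensored with the commutant of the Clifford action. Let $b_{[l]}$ be the component of $b$ of degree $l$. Let $e_k(P)$ be the $k$th elementary symmetric function of the $\tau_j$, and define
\[
S_P(X)=\frac{\prod_j(1+\tau_jX)-\prod_j(1-\tau_jX)}{2X}=\sum_{i\ge0}e_{2i+1}(P)X^{2i}.
\]
The number $1-k!\,e_k(P)$ is the probability of a coincidence among $k$ independent samples from the distribution $(\tau_j)$. Hence
\begin{equation}\label{eq:birthday}
\sigma(P)\le1-k!\,e_k(P)\le\tbinom k2\sigma(P)\qquad(k\ge2),
\end{equation}
and $S_P(X)\to\sinh X/X$ coefficientwise as $\sigma(P)\to0$.

\begin{proposition}\label{pr:ahat}
For every $P$ and $x$, $a_k^P(x,x)_{[l]}=0$ when $l>2k$, and
\[
\sum_ka_k^P(x,x)_{[2k]}={\det}^{-1/2}S_P(\sR/4)\;e^{-\sF/2}.
\]
\end{proposition}

\begin{proof}
The first step is Getzler's rescaling at a fixed partition, as in \cite[Lemma~4.1, Prop.~4.2]{FS}. Let $\delta_t$ multiply degree $l$ by $t^{-l/2}$. The Clifford product, conjugated by $\delta_t$, has bounded structure constants and tends to the wedge product as $t\to0$. Up to an exponentially small error, all vertices lie in a small ball about $x$. Write them as $\sqrt t\,\xi_j$ in normal coordinates, with $\xi_0=\xi_n=0$.

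In radial gauge the connection form at the point $z$ has two parts \cite[Lemma~4.14]{BGV}. One has degree two and equals $-\frac14\sum\sR_{ii'}z^{i'}dz^i+O(|z|^2)$. The other has degree zero and is $O(|z|)$. So the integral of its norm along a side of the polygon is $O(t|\xi|^2)$, where $|\xi|=\max_j|\xi_j|$. In the ordered exponential for parallel transport, degree $l$ requires at least $l/2$ factors. Consequently $\delta_t\pt$ is bounded by a polynomial in $|\xi|$. In the limit only the terms with exactly $l/2$ factors survive in degree $l$, and their factors commute. For the $j$th side this gives
\[
\delta_t\pt\to e^{(X\xi_{j-1},\,\xi_j)},\qquad X=-\sR/4 .
\]
Likewise $\delta_te^{-t_jV/2}$ is bounded and tends to $e^{-\tau_j\sF/2}$, while the scalar curvature factors are bounded and tend to $1$. By dominated convergence,
\begin{equation}\label{eq:getzler}
(2\pi t)^{m/2}\,\delta_tK^{*P}(x,x;t)\to e^{-\sF/2}\;\mathbb{E}\exp\sum_j(X\xi_{j-1},\xi_j),
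\end{equation}
where $\xi_j$ is the Euclidean Brownian loop at time $s_j$. The left side has the expansion $\sum_{k,l}t^{k-l/2}a_k^P(x,x)_{[l]}$. Existence of the limit forces the terms with $l>2k$ to vanish, and the limit is the sum of those with $l=2k$.

The expectation is a polygonal version of L\'evy's area formula; compare \cite[Sect.~4.2.4]{Fer} for planar polygons. It is a power series in the entries of $X$, so it may be computed for a small real antisymmetric matrix $X$. It then equals $(\det Q(X)/\det Q(0))^{-1/2}$, where $Q(X)$ is block tridiagonal with $n-1$ block rows. The diagonal blocks are $\tau_j^{-1}+\tau_{j+1}^{-1}$, and the two blocks joining $\xi_{j-1}$ to $\xi_j$ are $-(\tau_j^{-1}\pm X)$. All blocks commute. Let $Y_k$ be $\tau_1\cdots\tau_k$ times the leading principal minor of size $k-1$, computed in the algebra generated by $X$. Then $Y_0=0$, $Y_1=\tau_1$, and
\[
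Y_{k+1}=\Bigl(1+\frac{\tau_{k+1}}{\tau_k}\Bigr)Y_k-\frac{\tau_{k+1}}{\tau_k}\bigl(1-\tau_k^2X^2\bigr)Y_{k-1}.
\]
Both sequences $\prod_{j\le k}(1\pm\tau_jX)$ solve this recursion, so $Y_n=S_P(X)$. Since $S_P(0)=1$ and $S_P$ is even, the expectation is $\det^{-1/2}S_P(\sR/4)$.
\end{proof}

Let $\Str'$ be the relative supertrace on the commutant, so that $\Str b\;dx=(-2i)^{m/2}\Str'b_{[m]}$ \cite[Prop.~3.21]{BGV}. Define top-degree forms
\begin{align*}
\omega_P&=(2\pi i)^{-m/2}\Bigl[{\det}^{-1/2}S_P(\sR/2)\,\Str'e^{-\sF}\Bigr]_{[m]},\\
\omega&=(2\pi i)^{-m/2}\Bigl[{\det}^{1/2}\Bigl(\frac{\sR/2}{\sinh(\sR/2)}\Bigr)\Str'e^{-\sF}\Bigr]_{[m]} .
\end{align*}
The second is the Atiyah--Singer index density.

\begin{theorem}\label{th:index}
Uniformly in $x$, in $P$ and in $0<t\le T$,
\begin{align}
\Str K^{*P}(x,x;t)\,dx&=\omega_P+O(t)=\omega+O\bigl(t+\sigma(P)\bigr),\label{eq:local}\\
\int_M\Str K^{*P}(x,x;t)\,dx&=\ind\sD+O(\sigma(P)).\label{eq:global}
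\end{align}
Moreover $\Str p(x,x;t)\,dx=\omega+O(t)$.
\end{theorem}

\begin{proof}
By Prop.~\ref{pr:ahat}, $\Str a_k^P(x,x)=0$ for $k<m/2$, and $(2\pi)^{-m/2}\Str a_{m/2}^P(x,x)\,dx=\omega_P$. Eq.~\eqref{eq:birthday} gives $\omega_P=\omega+O(\sigma(P))$. By Thm.~\ref{th:all}, $a_k^P\to A_k$, so the same statements hold for the $A_k$ with $\omega$ in place of $\omega_P$. This gives the last claim. Thm.~\ref{th:all} with $N=m/2+1$ gives Eq.~\eqref{eq:local}. With $N=m/2$ it gives $\Str(K^{*P}-p)(x,x;t)=O(\sigma(P))$. Eq.~\eqref{eq:global} then follows from the McKean--Singer formula $\int_M\Str p(x,x;t)\,dx=\ind\sD$ \cite[Thm.~3.50]{BGV}.
\end{proof}

\begin{remark}
For the untwisted Dirac operator in dimension four, $\omega_P=6e_3(P)\,\omega$. On a K3 surface, where the index is $2$, the integral in Eq.~\eqref{eq:global} with $n$ equal slices therefore tends to
\[
2\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac2n\Bigr)
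\]
as $t\to0$. For any partition, Eq.~\eqref{eq:birthday} shows that this limit misses the index by at least $2\sigma(P)$. So the error term is optimal here too.
\end{remark}

\section{Conclusion}

On a closed manifold the choice of amplitude affects the limit of the time-sliced path integral only through Eq.~\eqref{eq:deltaK}. Every choice converges at the rate $\sigma(P)$, and that rate cannot be improved in general. The same rate governs each order of steepest descent, so the small-time and fine-partition limits may be taken in either order or together. The local index theorem then follows from the order $t^{m/2}$ and one tridiagonal determinant, with no estimate uniform in Getzler's rescaling parameter. By Eq.~\eqref{eq:global}, the index is the integer nearest to a finite-dimensional integral whose dimension can be chosen independently of $t\le T$.

These results have limits. They assume smooth data, whereas \cite{FS} assumes bounds on only finitely many derivatives. They take the known asymptotics (H1) and (H2) as input, and so do not give an independent construction of the heat kernel. In the noncompact case Thm.~\ref{th:noncompact} gives the optimal rate, but against a Gaussian with an unspecified constant. Finally, the potential is treated as a perturbation. The semiclassical regime in which it enters the classical action at order $1/\hbar$ is not covered.

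\end{document}
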